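\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\D{{\mathcal D}}
\newcommand\ii{\sqrt{-1}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Long-time behavior of the pluriclosed flow]{Long-time behavior of the pluriclosed flow on Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E30, 53C55}

\begin{document}
\begin{abstract}
We determine the long-time behavior of the pluriclosed flow on Oeljeklaus-Toma manifolds for every initial pluriclosed metric. The solution is of Type III and approaches an explicit homogeneous solution at the rate $t^{-3/4}$, and no larger exponent works on all these manifolds. In particular the normalized flow collapses to a flat torus in the Gromov-Hausdorff sense, as conjectured by Streets and Wang, and its lift to the universal covering converges in the Cheeger-Gromov sense to an algebraic soliton. We also classify all pluriclosed metrics which lift to an expanding soliton.
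\end{abstract}
\maketitle

\section{Introduction}

To a number field $\mathbb K$ with $r$ real and $2s$ complex embeddings and a suitable group $U$ of units, Oeljeklaus and Toma \cite{OT} associate a compact non-K\"ahler solvmanifold
$$
M=\frac{\HH^r\times\C^s}{U\ltimes\mathcal O_{\mathbb K}}\,,
$$
which is a torus bundle over $\mathbb T^r$. For $r=s=1$ these are Inoue-Bombieri surfaces. We are interested in the {\em pluriclosed flow} of Streets and Tian \cite{ST},
$$
\partial_t\omega_t=-\rho_B^{1,1}(\omega_t)\,,\qquad \omega_{|t=0}=\omega\,,
$$
where $\omega$ is a Hermitian metric with $\partial\bar\partial\omega=0$ and $\rho_B$ is the Bismut-Ricci form. Such metrics exist on $M$ only if $r=s$ \cite{ADOS}. Let $z_i=x_i+\ii y_i$ and $w_i$ be the coordinates of $\HH^s$ and $\C^s$. For all $B_1,\dots,B_s>0$ the flow has the homogeneous solution
\begin{equation}\label{model}
\hat\omega_t=3t\,\omega_\infty+\ii\sum_{i=1}^sB_i\,y_i\,dw_i\wedge d\bar w_i\,,\qquad
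\omega_\infty=\ii\sum_{i=1}^s\frac{dz_i\wedge d\bar z_i}{4y_i^2}\,,\qquad t>0\,.
\end{equation}
We denote by $d$ the flat distance which $3\omega_\infty$ induces on the base $\mathbb T^s$.

\medskip
Fusi and Vezzoni \cite[Theorem 1.1]{FV}, extending work of Boling \cite{Bol} on surfaces, described the flow when $\omega$ is {\em left-invariant}. They proved that $(M,\frac{\omega_t}{1+t})$ converges to $(\mathbb T^s,d)$, that its universal covering converges to an algebraic soliton, and that the left-invariant metrics lifting to expanding algebraic solitons are those in \eqref{model}. For arbitrary $\omega$, Streets and Wang \cite[Theorem 1.1]{SW} proved that the solution exists on $[0,\infty)$, and a more general existence theorem was later obtained in \cite{FSV}. Streets and Wang conjectured that the Gromov-Hausdorff convergence holds for all initial data \cite[Conjecture 3.2]{SW}, and pointed out that a Type III estimate is open even for $s=1$. For generalized K\"ahler initial data they bounded the scalar potential and, when $s=1$, bounded $\omega_t$ from below by a multiple of $\hat\omega_t$. Convergence results for the Chern-Ricci flow on these manifolds can be found in \cite{AT,FTWZ,Zheng}.

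\medskip
We remove the invariance assumption from all parts of the theorem of Fusi and Vezzoni, and we obtain a rate of convergence.

\begin{theorem}\label{main}
Let $\omega$ be any pluriclosed metric on an Oeljeklaus-Toma manifold $M$ and let $\omega_t$ be the pluriclosed flow starting from $\omega$. There are constants $B_1,\dots,B_s>0$, depending only on the Aeppli class of $\omega$, and $C>0$ such that, on $M\times[1,\infty)$,
\begin{equation}\label{mainest}
|\omega_t-\hat\omega_t|_{\hat\omega_t}\le C\,t^{-3/4}\,,\qquad |{\rm Rm}|_{\omega_t}+|T|^2_{\omega_t}\le \frac Ct\,,
\end{equation}
where ${\rm Rm}$ and $T$ are the Riemannian curvature and the Chern torsion of $\omega_t$. Moreover:
\begin{enumerate}
\item[1.] $(M,\frac{\omega_t}{1+t})$ converges in the Gromov-Hausdorff sense to $(\mathbb T^s,d)$;
\item[2.] $(\HH^s\times\C^s,\frac{\omega_t}{1+t})$ converges in the Cheeger-Gromov sense to the algebraic soliton $(\HH^s\times\C^s,\hat\omega_1)$;
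\item[3.] $\omega$ lifts to an expanding soliton if and only if $\omega=\hat\omega_{t_0}$ for some $t_0>0$.
\end{enumerate}
\end{theorem}

In 3. we say that $\omega$ {\em lifts to an expanding soliton} if $\omega_t=(1+ct)\phi_t^*\omega$ on $\HH^s\times\C^s$ for some $c>0$ and some biholomorphisms $\phi_t$. The exponent $\frac34$ is the largest one which is valid for every $M$, see Proposition \ref{sharp}.

\medskip
The proof uses the generalized metric of Streets \cite{S1}, which evolves by a Hermitian-Yang-Mills type equation \cite{GJS,JS}. In Sections \ref{sec2} and \ref{sec3} we show that on $M$ it is a metric on a sum of flat bundles of rank two. The central difficulty is to bound the functions $y_i|dw_i|^2_{\omega_t}$, for which the Schwarz lemma of \cite{SW} gives $O(t^{1/2})$. In Section \ref{sec4} a maximum principle lowers the exponent slightly. In Section \ref{sec5} we compare the generalized metric with an auxiliary solution which is almost constant on the torus fibers. This improves every exponent smaller than $\frac12$, and iteration leads to the uniform equivalence of $\omega_t$ and $\hat\omega_t$. In Section \ref{sec6} we identify the limit and the rate, and in Section \ref{sec7} we conclude.

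\section{Pluriclosed metrics on Oeljeklaus-Toma manifolds}\label{sec2}

Let $\sigma_1,\dots,\sigma_r$ be the real embeddings of $\mathbb K$ and $\sigma_{r+1},\dots,\sigma_{r+s}$ its complex embeddings up to conjugation. They map $\mathcal O_{\mathbb K}$ onto a lattice $\Lambda\subset\R^r\times\C^s$, which acts on $\HH^r\times \C^s$ by translations. The group $U$ consists of totally positive units and acts by the diagonal matrices with entries $\sigma_j(u)$. The vectors $(\log\sigma_1(u),\dots,\log\sigma_r(u))$, $u\in U$, form a lattice in $\R^r$. By \cite[Corollary 3]{ADOS}, $M$ has a pluriclosed metric if and only if $r=s$ and, after reordering,
$$
\sigma_i(u)|\sigma_{s+i}(u)|^2=1\quad\mbox{for all }u\in U,\ i=1,\dots,s\,.
$$
We assume this from now on. The map $y=(y_1,\dots,y_s)$ induces the fibration $F\colon M\to\mathbb T^s$, with fiber $(\R^s\times\C^s)/\Lambda$. For a $\Lambda$-periodic function $v$ we denote by $\av(v)$ its average on the fibers with respect to Lebesgue measure. It is a function of $y$. We shall use three elementary facts.

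\smallskip
(a) Let $\{\varepsilon_i\}$ be the standard basis of $\R^s$. Give $dz_i,d\bar z_i$ the {\em weight} $\varepsilon_i$, give $dw_i,d\bar w_i$ the weight $-\frac12\varepsilon_i$, and give the dual vectors the opposite weights. A tensor product of these with nonzero total weight is multiplied by some $u\in U$ by a number of modulus different from $1$. Hence a constant $U$-invariant tensor has only components of weight zero.

\smallskip
(b) The operator $\partial_{\bar w_1}$ is bijective on smooth $\Lambda$-periodic functions with $\av(v)=0$. Indeed, the Fourier modes of the fiber are indexed by the elements $\gamma$ of the inverse different of $\mathbb K$, and $\partial_{\bar w_1}$ acts on the mode $\gamma$ by $2\pi\ii\,\overline{\sigma_{s+1}(\gamma)}$. The field norm of $\gamma\neq0$ is bounded away from zero, so $|\sigma_{s+1}(\gamma)|\geq C^{-1}|\gamma|^{1-3s}$. Arguments of this kind appear in \cite{AT,OtT}.

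\smallskip
(c) Fix $B_1,\dots,B_s>0$ and let
$$
\eta_R=\ii\sum_{i=1}^s\Big(R\,\frac{dz_i\wedge d\bar z_i}{y_i^2}+B_i\,y_i\,dw_i\wedge d\bar w_i\Big)\,,\qquad R>0\,,
$$
so that $\hat\omega_t=\eta_{3t/4}$. The fibers of $F$ are flat for $\eta_R$ and have diameter at most $CR^{1/6}$. Indeed, the metric induced by $\eta_R$ over $y$ is $R^{1/3}$ times the metric induced by $\eta_1$ over $R^{-1/3}y$, and the fibers of $(M,\eta_1)$ have bounded diameter.

\medskip
Below, the indices $a,b,c,\dots$ run over the coordinates $z_1,\dots,z_s,w_1,\dots,w_s$. The components of a Hermitian metric are $g_{a\bar b}$, and $T_{ab\bar c}=\partial_ag_{b\bar c}-\partial_bg_{a\bar c}$. The next statement is close to the computation of the Dolbeault cohomology of $M$ in \cite{ADOS,OtT}. We give a direct proof.

\begin{prop}\label{potential}
Let $\omega$ be a pluriclosed metric on $M$. There are constants $B_i>0$, depending only on its Aeppli class, such that
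\begin{equation}\label{average}
\av(g_{w_i\bar w_j})=\delta_{ij}B_i\,y_i\,.
\end{equation}
Moreover there is a $(2,0)$-form $\beta$ on $M$ such that, on $\HH^s\times\C^s$,
\begin{equation}\label{zeta}
\zeta:=\beta-\frac{\ii}{2}\sum_{i=1}^sB_i\,\bar w_i\,dz_i\wedge dw_i\quad\mbox{satisfies}\quad\partial_{\bar c}\zeta_{ab}=T_{ab\bar c}\,.
\end{equation}
\end{prop}

\begin{proof}
The pluriclosed condition reads $\partial_{\bar d}T_{ab\bar c}=\partial_{\bar c}T_{ab\bar d}$. Averaging it shows that $\av(T_{ab\bar w_j})$ is constant. By (a) this constant vanishes unless $\{a,b\}=\{z_j,w_j\}$. Since $\av(T_{z_kw_i\bar w_j})=\partial_{z_k}\av(g_{w_i\bar w_j})$, formula \eqref{average} holds up to additive constants, which vanish by (a). In particular $B_i>0$ and $\av(T_{z_iw_i\bar w_i})=-\frac{\ii}2B_i$. Adding a form $\bar\partial\theta+\partial\bar\theta$ to $\omega$ changes $g_{w_i\bar w_j}$ by derivatives along the fibers, so it does not change $B_i$.

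By (b) there is a unique $\beta'_{ab}$ with zero average such that $\partial_{\bar c}\beta'_{ab}=T_{ab\bar c}-\av(T_{ab\bar c})$ for $c=w_1$. The same identity holds for every $c$, because the difference of the two sides has zero average and is killed by $\partial_{\bar w_1}$. By uniqueness the form $\beta'$ is $U$-invariant.

The Poincar\'e lemma on $\R_+^s$ gives functions $\beta''_{ab}(y)$, unique up to constants, with $\partial_{\bar z_k}\beta''_{ab}=\av(T_{ab\bar z_k})$. Each component of a $(2,0)$-form has nonzero weight. So for each $a,b$ there is $u_0\in U$ such that exactly one choice of the constant makes this component of $\beta''$ invariant under $u_0$. As $U$ is abelian, the component is then $U$-invariant. We take $\beta=\beta'+\beta''$.
\end{proof}

Replacing $w_i$ by $\sqrt{B_i}\,w_i$ rescales $\Lambda$ and does not affect (a), (b), (c). We therefore assume that $B_1=\dots=B_s=1$ for the initial metric.

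\section{The generalized metric along the pluriclosed flow}\label{sec3}

Let $\omega_t$, $t\in[0,\infty)$, be the pluriclosed flow starting from $\omega$, which exists by \cite[Theorem 1.1]{SW}. Constants $C$ may depend on $\omega$ but not on time. We write $\Box=\partial_t-g^{a\bar b}\partial_a\partial_{\bar b}$, and $\nabla$ is the $(1,0)$-part of a Chern connection. Forms are measured with $g=g(t)$ unless otherwise stated. In coordinates the flow is (see \cite{ST})
$$
\partial_tg_{a\bar b}=-S_{a\bar b}+Q_{a\bar b}=\partial_a\partial_{\bar b}\log\det g+\partial_{\bar b}\tau_a+\partial_a\overline{\tau_b}\,,\qquad \tau_a=g^{c\bar d}T_{ca\bar d}\,,
$$
where $S$ is the second Chern-Ricci tensor and $Q_{a\bar b}=\sum_{c,d}T_{ac\bar d}\overline{T_{bc\bar d}}$ in a unitary frame. We let the form $\beta$ of Proposition \ref{potential} evolve by
$$
\partial_t\beta_{ab}=\partial_a\tau_b-\partial_b\tau_a=g^{c\bar d}\nabla_cT_{ab\bar d}\,.
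$$
Then \eqref{zeta} holds for all $t$. Averaging it, we see that the constants in \eqref{average} remain equal to $1$.

The {\em generalized metric} on the trivial bundle $T^{1,0}\oplus\Lambda^{1,0}$ of $\HH^s\times\C^s$ is
$$
|X+\theta|_G^2=|X|_g^2+|\theta+\iota_X\zeta|_g^2\,.
$$
It is {\em self-dual}: for the bilinear pairing $(X+\theta,X'+\theta')=\theta(X')+\theta'(X)$ we have $|v|_G=\max_{|v'|_G=1}|(v,v')|$. The group $U$ preserves $G$. A translation in $\Lambda$ changes $\zeta$ by a constant combination $\zeta_0$ of the forms $dz_i\wedge dw_i$, and it preserves $G$ if we let it act by $X+\theta\mapsto X+\theta-\iota_X\zeta_0$. Thus $G$ is a Hermitian metric on a flat holomorphic bundle $E\to M$, and $E$ splits into flat subbundles:
$$
E=\bigoplus_aE_a\,,\qquad E_{z_i}={\rm span}\{dw_i,\partial_{z_i}\}\,,\qquad E_{w_i}={\rm span}\{dz_i,\partial_{w_i}\}\,.
$$

We rely on the following local result.

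\begin{theorem}[Jordan-Streets {\cite[Proposition 3.2]{JS}}]
In a holomorphic frame, $H=G$ solves
\begin{equation}\label{HYM}
H^{-1}\partial_tH=g^{a\bar b}\partial_{\bar b}(H^{-1}\partial_aH)\,.
\end{equation}
\end{theorem}

We regard \eqref{HYM} as an equation for $H$, with $g(t)$ given. It is inherited by duals, tensor products and exterior powers. If $H$ solves it, the Bochner formula gives, for every smooth time-dependent section $v$,
\begin{equation}\label{Bochner}
\Box|v|^2=-|\nabla v|^2-|\bar\partial v|^2+2\re\big\langle\partial_tv-g^{a\bar b}\nabla_a\partial_{\bar b}v,v\big\rangle\,.
\end{equation}
If $v$ is holomorphic and independent of $t$, this gives $\Box|v|^2=-|\nabla v|^2$, and $\Box\log|v|^2\le0$ where $v\neq0$.

For a metric $H$ on $E$ we set $\Upsilon^H=H^{-1}\partial H$ in flat frames. This is a globally defined ${\rm End}(E)$-valued $(1,0)$-form, which we measure with $g$ and $H$. The next proposition combines an observation of Donaldson \cite{Don} with the computation made for $H=G$ in \cite[Proposition 3.3]{JS}.

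\begin{prop}\label{aux}
Every Hermitian metric $H(t_0)$ on $E$ extends to a solution of \eqref{HYM} on $[t_0,\infty)$, and
$$
\Box\big(\tr H^{-1}G+\tr G^{-1}H\big)\le0\,,\qquad \Box|\Upsilon^H|^2\le0\,.
$$
\end{prop}

\begin{proof}
The two traces are the squared norms of the identity maps between $(E,G)$ and $(E,H)$, which are holomorphic. This gives the first inequality. For $\Upsilon=\Upsilon^H$ the Bianchi identity gives, in a unitary frame,
$$
\partial_t\Upsilon_c=\sum_a\nabla_c\partial_{\bar a}\Upsilon_a=\sum_a\nabla_a\partial_{\bar a}\Upsilon_c+\sum_{a,b}T_{ac\bar b}\,\partial_{\bar a}\Upsilon_b\,.
$$
The metric of $\Lambda^{1,0}$ solves \eqref{HYM} up to the term coming from $Q$, which adds $-\sum_{a,b}|\sum_c\overline{T_{ac\bar b}}\Upsilon_c|^2$ to \eqref{Bochner}. Hence
$$
\Box|\Upsilon|^2=-|\nabla\Upsilon|^2-\sum_{a,b}\Big|\partial_{\bar a}\Upsilon_b-\sum_c\overline{T_{ac\bar b}}\,\Upsilon_c\Big|^2\le0\,.
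$$
Finally, \eqref{HYM} is the semilinear parabolic system $\Box H=-g^{a\bar b}\partial_{\bar b}H\,H^{-1}\partial_aH$. The two inequalities bound $H$, $H^{-1}$ and $\partial H$ on finite time intervals, so the short-time solution extends to $[t_0,\infty)$.
\end{proof}

Let $\Pi_a\colon E\to E_a$ be the projections of the flat splitting and let
$$
\D=\sum_a\big(|\Pi_a|_G^2-2\big)\,,
$$
where we use Hilbert-Schmidt norms. The nonzero singular values of a projection are at least $1$. Thus $\D\geq0$, with equality exactly where the splitting is orthogonal, and the operator norm of each $\Pi_a$ is at most $(1+\D)^{1/2}$. We also introduce the following functions on $M$:
$$
f_i=y_i^{-2}|dz_i|_g^2\,,\quad p_i=y_i|dw_i|_g^2\,,\quad k_i=y_i^{-3}|dz_i\wedge\partial_{w_i}|_G^2\,,\quad l_i=y_i^{3}|dw_i\wedge\partial_{z_i}|_G^2\,.
$$
We omit the index $i$ in formulas which hold for each $i$.

\begin{prop}\label{basic}
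We have $\Box\D=-\sum_a|\nabla\Pi_a|^2$, $\D\le C$ and $f\le2/t$. Moreover
\begin{equation}\label{alg}
\frac{p\,g_{w\bar w}}{y}\,,\ \ \frac{lf}{p}\,,\ \ \frac{kp}{f}\ \in\ [1,1+\D]\,,\qquad y^2g_{z\bar z}\le l\,\frac{g_{w\bar w}}y\,,
\end{equation}
and, at a spatial maximum of $l$ and of $k$ respectively,
\begin{equation}\label{ode}
\partial_tl\le\frac34(1+\D)\,p\,,\qquad\partial_t\frac1k\geq\frac34\,\frac{p}{1+\D}\,.
\end{equation}
\end{prop}

\begin{proof}
The claims on $\D$ hold because $\Pi_a$ is holomorphic. Since $\Box\log y=f/4$, formula \eqref{Bochner} gives
\begin{equation}\label{logs}
\Box\log f\le-\tfrac12f\,,\qquad\Box\log k\le-\tfrac34f\,,\qquad\Box\log l\le\tfrac34f\,.
\end{equation}
The first inequality implies $f\le2/t$, as in \cite{SW}.

Let $m_z$ be the squared $G$-distance from $\partial_z$ to $\C\,dw$, and $m_w$ the one from $\partial_w$ to $\C\,dz$. Then $l=p\,y^2m_z$, $k=fm_w/y$ and $m_a\geq g_{a\bar a}$. By self-duality there is $v\in E$ with $(v,dz)=1$ and $|v|^2=1/g^{z\bar z}$. Since $\Pi_zv\in\partial_z+\C\,dw$, we get $m_z\le(1+\D)/g^{z\bar z}$. The same argument applies to $w$. Hence
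$$
1\le g^{a\bar a}g_{a\bar a}\le g^{a\bar a}m_a\le1+\D
$$
for each $a$. This gives \eqref{alg}, and \eqref{ode} follows from \eqref{alg} and \eqref{logs}.
\end{proof}

\section{Polynomial estimates}\label{sec4}

Let $R=R(t)>0$, and let $G_R$ be the generalized metric of $\eta_R$ with $\beta=0$. It is a self-dual metric on $E$. A $G_R$-unitary frame is formed by the sections
\begin{align*}
e_1&=y^{1/2}dw\,,& e_2&=R^{-1/2}y\Big(\partial_z+\frac{\ii}2\bar w\,dw\Big)\,,\\
e_3&=R^{1/2}y^{-1}dz\,,& e_4&=y^{-1/2}\Big(\partial_w-\frac{\ii}2\bar w\,dz\Big)\,,
\end{align*}
taken for all $i$. Here $e_1,e_2$ span $E_z$ and $e_3,e_4$ span $E_w$. These sections are invariant under $\Lambda$, and under $U$ up to constants of modulus one. So $X_m:=|e_m|_G^2$ is a function on $M$, and $X_1=p$, $X_3=Rf$. Set
$$
(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=\big(\tfrac12,1,-1,-\tfrac12\big)\,,\quad \nu=\partial\log y\,,\quad\mu=-\frac{\ii}2\sqrt{\frac yR}\,dw\,,\quad q=|\mu|^2=\frac p{4R}\,.
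$$
Then $|\nu|^2=f/4$ and, differentiating in the flat frame,
\begin{equation}\label{frame}
\partial e_m=\kappa_m\nu\otimes e_m\,,\qquad\bar\partial e_m=\sum_j\bar A_{mj}\otimes e_j\,,
\end{equation}
where $A_{mm}=\kappa_m\nu$, $A_{21}=\mu$, $A_{43}=-\mu$ and the other entries vanish. The Chern connection of $G_R$ is therefore
\begin{equation}\label{connection}
e_m\mapsto\sum_j(\bar A_{mj}-A_{jm})\otimes e_j\,,\qquad\mbox{and}\qquad|\Upsilon^{G_R}|^2\le C\sum_i(f_i+q_i)\,.
\end{equation}

\begin{prop}
Let $\mathcal E_j=|\nabla e_j+\sum_mA_{mj}\otimes e_m|^2$, where the connection and the norm are those of $G$. Then
\begin{align}
\Box(X_1+X_2)&\le-\mathcal E_1-\mathcal E_2+\Big(\frac f4-q\Big)X_1+\Big(\frac f2+q-\frac{R'}R\Big)X_2+\sqrt{fqX_1X_2}\,,\label{X12}\\
\Box(X_3+X_4)&\le-\mathcal E_3-\mathcal E_4+\Big(\frac{R'}R-\frac f2-q\Big)X_3+\Big(q-\frac f4\Big)X_4+\sqrt{fqX_3X_4}\,.\label{X34}
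\end{align}
\end{prop}

\begin{proof}
For a $(1,0)$-form $\theta$ write ${\rm div}\,\bar\theta=g^{a\bar b}\partial_a\overline{\theta_b}$. Then ${\rm div}\,\bar\nu=-f/4$ and ${\rm div}\,\bar\mu=\frac12\langle\nu,\mu\rangle$. We insert \eqref{frame} in \eqref{Bochner} and complete the square. With $m,j\in\{1,2\}$ we obtain
\begin{multline*}
\Box(X_1+X_2)=-\sum_j\mathcal E_j+\sum_j\Big|\sum_mA_{mj}\otimes e_m\Big|^2-\sum_m\Big|\sum_j\bar A_{mj}\otimes e_j\Big|^2\\
+2\re\sum_m\Big\langle\partial_te_m-\sum_j({\rm div}\,\bar A_{mj})\,e_j,e_m\Big\rangle\,.
\end{multline*}
Put $Z=\re(\langle\nu,\mu\rangle\langle e_1,e_2\rangle)$. Since $\kappa_2-\kappa_1=\frac12$, the second and third sums together give $q(X_2-X_1)-Z$. The last term equals $\frac f2(\kappa_1X_1+\kappa_2X_2)-\frac{R'}RX_2-Z$. As $2|Z|\le\sqrt{fqX_1X_2}$, this proves \eqref{X12}. The same computation with $\kappa_4-\kappa_3=\frac12$ proves \eqref{X34}.
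\end{proof}

For $\alpha\geq0$ consider the condition
\begin{equation}\tag{$P_\alpha$}
p_i\le Ct^\alpha\quad\mbox{on }M\times[1,\infty)\,,\mbox{ for all }i=1,\dots,s\,.
\end{equation}

\begin{prop}\label{start}
Condition $(P_\alpha)$ holds for $\alpha=\frac12-\frac1{50}$.
\end{prop}

\begin{proof}
Take $R=Kt^{1+\alpha}$ and $N=X_1+X_2$. For $K$ large we have $N<\frac K2t^\alpha$ at $t=1$. Suppose that equality is reached for the first time at some point, and put $\xi=X_1/N\in[0,1]$ there. At this point $t\,\Box N\geq\alpha N$, $tq=\xi/8$ and $tf\le2$. Thus \eqref{X12} gives
$$
0\le\Big(\frac12-\frac\xi8\Big)\xi+\Big(\frac\xi8-\alpha\Big)(1-\xi)+\frac\xi2\sqrt{1-\xi}-\alpha\,.
$$
Using $\frac\xi2\sqrt{1-\xi}\le\frac1{12}\xi^2+\frac34(1-\xi)$ and $\xi(1-\xi)\le1-\xi$, we bound the right-hand side by
$$
-\frac{1-\xi}8-\frac{\xi^2}{24}+\frac1{25}\le-\frac1{24}+\frac1{25}<0\,.
$$
This is a contradiction. Hence $p\le N<\frac K2t^\alpha$ for all $t\geq1$.
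\end{proof}

\begin{prop}\label{conseq}
Assume $(P_\alpha)$ with $0\le\alpha\le\frac12$. If $\alpha=0$, assume also that $p_i\geq C^{-1}$ for all $i$. Then, for $t\geq1$ and $R=t^{1+\alpha}$,
$$
l\le CR\,,\qquad C^{-1}t^{-\alpha}G_R\le G\le Ct^\alpha G_R\,,\qquad|\Upsilon^G|^2\le Ct^{2\alpha-1}\,.
$$
\end{prop}

\begin{proof}
The bound on $l$ follows from \eqref{ode}. Multiplying $R$ by a constant replaces $G_R$ by a uniformly equivalent metric. So we may take $R=Kt^{1+\alpha}$, with $K$ so large that $tq\le\vartheta$ for a prescribed $\vartheta>0$. We have $X_1+X_3\le Ct^\alpha$. Since $t\sqrt{fqXY}\le\frac12X+\vartheta Y$ for $X,Y\geq0$, inequalities \eqref{X12} and \eqref{X34} give
\begin{align*}
t\,\Box(X_1+X_2)&\le Ct^\alpha+(2\vartheta-\alpha)X_2\,,\\
t\,\Box(X_3+X_4)&\le Ct^\alpha+\big(2\vartheta-\tfrac14tf\big)X_4\,.
\end{align*}

If $\alpha>0$, we choose $\vartheta=\alpha/4$. The maximum principle gives $X_m\le Ct^\alpha$ for all $m$, that is, $G\le Ct^\alpha G_R$.

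If $\alpha=0$, then $tf\geq tp/l\geq c_0>0$, and we choose $\vartheta=c_0/16$. The second inequality gives $G\le CG_R$ on $E_w$. Since $|e_3\wedge e_4|_G^2=Rk\geq Rf/p\geq C^{-1}$, we also have $G\geq C^{-1}G_R$ on $E_w$. For $v\in E_z$ and $v'\in E$ it follows that
$$
|(v,v')|=|(v,\Pi_wv')|\le|v|_{G_R}|\Pi_wv'|_{G_R}\le C|v|_{G_R}|v'|_G\,.
$$
So $G\le CG_R$ on $E_z$ as well, and hence on $E$.

In both cases the lower bound on $G$ follows from the upper bound by self-duality.

Finally, let $\mathcal N=\tr G_R^{-1}G\le Ct^\alpha$, which is the sum of all the $X_m$. By \eqref{frame} we have $\nabla e_m=\Upsilon^Ge_m+\kappa_m\nu\otimes e_m$. Since $f+q\le C/t$, summing \eqref{X12} and \eqref{X34} over $i$ gives
$$
\Box\mathcal N\le-\frac12\sum_{i,m}|\Upsilon^Ge_m|^2+Ct^{\alpha-1}\le-C^{-1}t^{-\alpha}|\Upsilon^G|^2+Ct^{\alpha-1}\,.
$$
Fix $t_1\geq1$. By Proposition \ref{aux}, for a large constant $A$ independent of $t_1$,
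$$
\Box\big((t-t_1)|\Upsilon^G|^2+A\,t_1^\alpha\,\mathcal N\big)\le Ct_1^{2\alpha-1}\quad\mbox{on }[t_1,2t_1]\,.
$$
The maximum principle gives the required bound at time $2t_1$.
\end{proof}

\section{Uniform equivalence with the homogeneous solution}\label{sec5}

Formula \eqref{average} controls $p$ at some point of each fiber. To pass to the whole fiber we need to know that the fibers are small for $\omega_t$. The pointwise bounds of Proposition \ref{conseq} are too weak for this. We use averages instead, together with the following monotonicity formula.

\begin{theorem}[Skoda {\cite[Proposition 1]{Sk}}]\label{skoda}
Let $\eta$ be a Euclidean K\"ahler form on $\C^n$ and let $\omega$ be a positive $(1,1)$-form with $\partial\bar\partial\omega=0$ on a ball $B(P,r_0)$. Then $r^{2-2n}\int_{B(P,r)}\omega\wedge\eta^{n-1}$ is nondecreasing in $r\in(0,r_0)$.
\end{theorem}

Mass bounds on balls are used to estimate distances of K\"ahler metrics in \cite{Li}, and a Lelong-Jensen type estimate is applied to the pluriclosed flow on K\"ahler manifolds in \cite{S2}.

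\begin{prop}\label{osc}
Assume $(P_\alpha)$ with $0<\alpha\le\frac12$. For all large $t$, every $v\in C^1(M,\R)$ and all points $P_0,P_1$ in the same fiber of $F$,
$$
|v(P_0)-v(P_1)|\le C\,t^{(1+\alpha)/6}\log t\ \sup_M|dv|_{\omega_t}\,.
$$
\end{prop}

\begin{proof}
Let $R=t^{1+\alpha}$ and assume $|dv|_{\omega_t}\le1$. By \eqref{alg} and $l\le CR$ we have $\tr_{\eta_R}\omega_t\le C\sum_ig_{w_i\bar w_i}/y_i$. Thus \eqref{average} and Proposition \ref{conseq} give
\begin{equation}\label{traces}
\av(\tr_{\eta_R}\omega_t)\le C\,,\qquad\tr_{\eta_R}\omega_t\le Ct^\alpha\,.
\end{equation}
Lift $P_0$ to a point over $y^0\in\R^s_+$, and let $\eta$ be the Euclidean metric obtained by freezing the coefficients of $\eta_R$ at $y^0$. Balls and mean values will refer to $\eta$. By (c), $\Lambda$ has a fundamental domain of diameter at most $r_0=CR^{1/6}$, and we can lift $P_1$ to a point over $y^0$ within distance $r_0$ of $P_0$. On $B(P_0,4r_0)$ we have $|y_i/y_i^0-1|\le CR^{-1/3}$, so $\eta$ and $\eta_R$ are uniformly equivalent there for large $t$.

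The integral of a nonnegative $\Lambda$-periodic function on a ball of radius $2r_0$ in $\R^s\times\C^s$ is at most its average times the volume of a ball of radius $3r_0$. Applying this for each fixed $y$, we see from \eqref{traces} that $\tr_\eta\omega_t$ has mean value at most $C$ on $B(P_j,2r_0)$. By Theorem \ref{skoda}, its mean value on $B(P_j,r)$ is at most $Cr_0^2/r^2$ for all $r\le2r_0$. Since $|dv|^2_\eta\le C\tr_\eta\omega_t$, the mean value of $|dv|_\eta$ on $B(P_j,r)$ is at most $Cr_0/r$.

Let $v_{j,r}$ be the mean value of $v$ on $B(P_j,r)$. The Poincar\'e inequality, on $B(P_j,r)$ and on $B(P_0,2r_0)$, gives
$$
|v_{j,r}-v_{j,r/2}|\le Cr_0\quad(r\le r_0)\,,\qquad|v_{0,r_0}-v_{1,r_0}|\le Cr_0\,.
$$
After $O(\log t)$ halvings we reach a radius $r\le r_0/t$. There the pointwise bound in \eqref{traces} gives $|v(P_j)-v_{j,r}|\le Cr_0$. Adding these inequalities proves the claim.
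\end{proof}

\begin{prop}\label{iterate}
If $(P_\alpha)$ holds with $0<\alpha\le0.48$, then $(P_{0.99\alpha})$ holds.
\end{prop}

\begin{proof}
Fix a large time $t$ and put $t_0=t^{0.495}$. Let $H$ be the solution of \eqref{HYM} with $H(t_0)=G_R$, where $R=t_0^{1+\alpha}$. By Proposition \ref{conseq} and \eqref{connection}, at time $t_0$ we have
$$
C^{-1}t_0^{-\alpha}H\le G\le Ct_0^\alpha H\,,\qquad|\Upsilon^H|^2\le C/t_0\,,
$$
with $C$ independent of $t_0$. By Proposition \ref{aux} these bounds persist at time $t$.

At time $t$ the function $\tilde p=y|dw|_H^2$ satisfies
$$
|\partial\log\tilde p|\le|\nu|+|\Upsilon^H|\le Ct^{-0.2475}\,.
$$
Since $(1+\alpha)/6<0.247$, Proposition \ref{osc} shows that $\log\tilde p$ has bounded oscillation on each fiber. Given $P_0\in M$, by \eqref{average} its fiber contains a point $P_1$ where $g_{w\bar w}=y$, and $p(P_1)\le C$ by \eqref{alg}. Therefore
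\[
p(P_0)\le Ct_0^\alpha\,\tilde p(P_0)\le Ct_0^\alpha\,\tilde p(P_1)\le Ct_0^{2\alpha}p(P_1)\le Ct^{0.99\alpha}\,.\qedhere
\]
\end{proof}

\begin{cor}\label{equiv}
For $t\geq1$ we have $C^{-1}G_{3t/4}\le G\le CG_{3t/4}$ and $|\Upsilon^G|^2\le C/t$. In particular $C^{-1}\hat\omega_t\le\omega_t\le C\hat\omega_t$.
\end{cor}

\begin{proof}
Proposition \ref{start} and finitely many applications of Proposition \ref{iterate} give $(P_{1/4})$. By Proposition \ref{conseq} we then have $|\partial\log p|\le|\nu|+|\Upsilon^G|\le Ct^{-1/4}$. By Proposition \ref{osc}, the oscillation of $\log p$ on each fiber is at most $Ct^{-1/24}\log t$ for large $t$. Each fiber contains a point where $g_{w\bar w}=y$, and there $1\le p\le C$. Hence $C^{-1}\le p\le C$ everywhere, and Proposition \ref{conseq} applies with $\alpha=0$. The last claim follows by restricting $G$ to $\Lambda^{1,0}$.
\end{proof}

\section{Convergence to the homogeneous solution}\label{sec6}

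As in \cite{FV}, we rescale by the automorphisms $\varphi_\lambda(z,w)=(z,\sqrt\lambda\,w)$. Set
$$
\omega^\lambda_t=\lambda^{-1}\varphi_\lambda^*\omega_{\lambda t}\,,\qquad\beta^\lambda_t=\lambda^{-1}\varphi_\lambda^*\beta_{\lambda t}\,.
$$
This operation preserves \eqref{average}, \eqref{zeta} and the evolution equations, and it fixes the pair $(\hat\omega_t,0)$. The rescaled pair is invariant under $U\ltimes\varphi_\lambda^{-1}\Lambda$. For $\lambda\geq1$ these groups have fundamental domains in a fixed compact set. Consequently, estimates for the rescaled pairs on compact sets give estimates which are uniform on $M$.

\begin{prop}\label{limit}
As $\lambda\to\infty$, the pair $(\omega^\lambda_t,\beta^\lambda_t)$ converges to $(\hat\omega_t,0)$ smoothly on compact subsets of $\HH^s\times\C^s\times(0,\infty)$.
\end{prop}

\begin{proof}
The generalized metric $G^\lambda$ of the rescaled pair is obtained from $G$ by a constant diagonal change of frame. By Corollary \ref{equiv}, $G^\lambda$, its inverse and its first spatial derivatives are locally bounded, uniformly in $\lambda$. By \eqref{HYM}, each entry of $G^\lambda$ solves a locally uniformly parabolic equation with bounded right-hand side, whose coefficients are entries of $G^\lambda$. The Krylov-Safonov, $L^p$ and Schauder estimates give local bounds on all derivatives. So it suffices to identify an arbitrary subsequential limit. In the rest of the proof all quantities refer to such a limit.

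By (c), every point of $\R^s\times\C^s$ lies within distance $C\lambda^{-1/3}$ of $\varphi_\lambda^{-1}\Lambda$. Hence $g$, $\beta$ and $\D$ depend only on $(y,t)$. They are $U$-invariant, and $g_{w_i\bar w_j}=\delta_{ij}y_i$ by \eqref{average}.

Along the original flow $\max_M\D$ is nonincreasing, so it converges. In the limit $\max\D$ is therefore independent of $t$. By the strong maximum principle $\D$ is constant, and so $\nabla\Pi_a=0$ for all $a$. Thus $\Pi_a$ is parallel for the Chern connection. Its $G$-adjoint $\Pi_a^*$ is then parallel too, and in particular holomorphic. On $\HH^s\times\{0\}$ the matrix of $\Pi_a^*$ is holomorphic and independent of $x$, hence constant, and it is $U$-invariant. The vectors $dz_i,dw_i,\partial_{z_i},\partial_{w_i}$ have pairwise distinct weights, so this matrix is diagonal by (a). It therefore commutes with $\Pi_a$. A projection which commutes with its adjoint is orthogonal, so $\D=0$.

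It follows that $g$ is diagonal, and \eqref{alg} gives $p=1$ and $l=1/k=1/f$. These are functions on $\mathbb T^s\times(0,\infty)$, and $l\le Ct$. We integrate \eqref{ode} from a time which tends to $0$ and obtain $l\le\frac34t\le1/k$. So the limit metric is $\hat\omega_t$. Then \eqref{zeta} gives $\bar\partial\beta=0$. As $\beta$ depends only on $(y,t)$, it is constant in space, and it vanishes by (a).
\end{proof}

\begin{prop}\label{rate}
For $t\geq1$ we have $|\omega_t-\hat\omega_t|_{\hat\omega_t}\le Ct^{-3/4}$.
\end{prop}

\begin{proof}
Take $R=\frac34t$, and write $e^i_m$ for the frame of Section \ref{sec4}. Let $h$ be the matrix of $G$ in this frame, and let $h'$ be its part outside the diagonal blocks corresponding to the $E_a$. By Proposition \ref{limit},
$$
\epsilon(t):=\sup_M\big(|h-I|+\sqrt t\,|dh|\big)\to0\,.
$$
The endomorphism $\Psi_a=\Pi_a^*-\Pi_a$ has matrix $h^{-1}[\Pi_a,h']$, and $\sum_a|\Psi_a|^2=2\D$. Hence $\D=(1+O(\epsilon))|h'|^2$. Moreover $\nabla\Psi_a=-\nabla\Pi_a$ and $\bar\partial\Psi_a=(\nabla\Pi_a)^*$, so
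\begin{equation}\label{BoxD}
\Box\D=-\frac12\sum_a\big(|\nabla\Psi_a|^2+|\bar\partial\Psi_a|^2\big)\,.
\end{equation}

\smallskip
{\em Step 1: reduction to $\D$.} We write $O(t^{-\infty})$ for a quantity which is $O(t^{-m})$ for every $m$. Let $v$ be an entry of $h$ or of $\Psi_a$, or a component of $g$ or $\beta$ in the $\hat\omega_t$-unitary frame $\{R^{-1/2}y_i\partial_{z_i},\,y_i^{-1/2}\partial_{w_i}\}$. By Proposition \ref{limit}, its derivatives of order $m$ along the flat fibers of $\hat\omega_t$ are $O(t^{-m/2})$. For $m\geq1$ they have zero average, and the fibers have diameter $O(t^{1/6})$. Integrating repeatedly, we find that $v-\av(v)$ and the first derivatives of $v$ along the fibers are $O(t^{-\infty})$.

Suppose that $\D=O(t^{-2\delta})$ with $0<\delta<1$. Then \eqref{average} and \eqref{alg} give $p=1+O(t^{-\delta})$. By \eqref{ode} we get $l\le\frac34t+Ct^{1-\delta}$ and $1/k\geq\frac34t-Ct^{1-\delta}$. Since $1/(pk)\le1/f\le l/p$, we obtain $Rf=1+O(t^{-\delta})$. The diagonal entries of $g^{-1}$ in the unitary frame are $Rf_i$ and $p_i$, and the other ones are entries of $h'$. Thus
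\begin{equation}\label{reduction}
\D=O(t^{-2\delta})\quad\Longrightarrow\quad|\omega_t-\hat\omega_t|_{\hat\omega_t}=O(t^{-\delta})\,.
\end{equation}

\smallskip
{\em Step 2: negligible entries.} Call a matrix entry {\em vertical} if both its indices belong to $\{e^i_1,e^i_4\}_{i=1}^s$. We claim that the vertical entries of $h'$ are $O(\epsilon|h'|)+O(t^{-\infty})$.

The matrix $h$ is a fixed smooth function of the components of $(g,\beta)$ in the unitary frame. It is block diagonal when $g$ is diagonal and $\beta$ has only the components $\beta_{z_iw_i}$. To first order at $(I,0)$, the entries of $h'$ are the remaining components of $g$ and $\beta$, up to sign and conjugation, and the error in this approximation is $O(\epsilon|h'|)$. The vertical entries correspond to $g_{w_i\bar w_j}$ with $i\neq j$ and to $\beta_{w_i w_j}$. The former have zero average by \eqref{average}. For the latter, \eqref{zeta} gives
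\begin{equation}\label{avbeta}
\partial_{\bar z_k}\av(\beta_{ab})=\av(T_{ab\bar z_k})\,,
\end{equation}
and the right-hand side vanishes for $(a,b)=(w_i,w_j)$. So $\av(\beta_{w_iw_j})$ is constant, and it is zero by (a). The claim now follows from Step 1.

\smallskip
{\em Step 3: a differential inequality.} Define constant matrices $L_j,N_j$ by
$$
L_je^j_m=\kappa_me^j_m\,,\qquad N_je^j_2=e^j_1\,,\qquad N_je^j_4=-e^j_3\,,
$$
and let them vanish on all other frame vectors. By \eqref{connection}, the connection matrices of $G_R$ along the vectors $R^{-1/2}y_j\partial_{x_j}$, $y_j^{-1/2}\partial_{\bar w_j}$, $y_j^{-1/2}\partial_{w_j}$ are
$$
\frac{\ii}{\sqrt R}\,L_j\,,\qquad\frac{\ii}{2\sqrt R}\,N_j\,,\qquad\frac{\ii}{2\sqrt R}\,N_j^*\,.
$$
Those of $G$ differ from them by $O(\epsilon/\sqrt t)$. These vectors are tangent to the fibers, so the derivatives of the entries of $\Psi_a$ along them are $O(t^{-\infty})$. We also have $|\nabla_{z}\Psi_a|^2+|\partial_{\bar z}\Psi_a|^2\geq\frac12|(\nabla_z+\partial_{\bar z})\Psi_a|^2$. Therefore
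$$
|\nabla\Psi_a|^2+|\bar\partial\Psi_a|^2\geq R^{-1}\big(\mathcal Q([\Pi_a,h'])-C\epsilon\D\big)-O(t^{-\infty})\,,
$$
where
$$
\mathcal Q(Y)=\sum_j\Big(\frac12|[L_j,Y]|^2+\frac14|[N_j,Y]|^2+\frac14|[N_j^*,Y]|^2\Big)\,.
$$

We claim that $\mathcal Q(Y)\geq\frac98|Y|^2$ if the diagonal blocks and the vertical entries of $Y$ vanish. As $L_j$, $N_j$ and $N_j^*$ preserve each $E_a$, we may assume $Y\in{\rm Hom}(E_a,E_b)$ with $a\neq b$.

If $\{a,b\}=\{z_i,w_i\}$, every nonvertical entry has $|\kappa_m-\kappa_{m'}|\geq\frac32$. The term with $L_i$ alone then gives $\frac98|Y|^2$.

If $a$ and $b$ have different indices $i\neq j$, every nonvertical entry has $\kappa_m^2+\kappa_{m'}^2\geq\frac54$, so $L_i$ and $L_j$ contribute at least $\frac58|Y|^2$. Moreover $|[N_i,Y]|^2+|[N_i^*,Y]|^2=|Y|^2$, and likewise for $j$. These terms contribute $\frac12|Y|^2$, and the claim follows.

Combining the claim with Step 2 and \eqref{BoxD}, and using $\frac9{8R}=\frac3{2t}$, we obtain
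\begin{equation}\label{decay}
\Box\D\le-\frac{3}{2t}\big(1-C\epsilon(t)\big)\D+O(t^{-\infty})\,.
\end{equation}

\smallskip
{\em Step 4: conclusion.} Since $\epsilon\to0$, inequality \eqref{decay} gives $\D=O(t^{-1})$. By \eqref{reduction}, $\omega_1^\lambda-\hat\omega_1=O(\lambda^{-1/2})$ on compact sets. By interpolation its first derivatives are $O(\lambda^{-1/4})$. By \eqref{avbeta} for the rescaled pair, the derivatives of $\av(\beta^\lambda_{ab})$ at $t=1$ are then $O(\lambda^{-1/4})$. By (a), there is $u\in U$ such that the values of $\av(\beta^\lambda_{ab})$ at $y$ and at $u\cdot y$ differ by a fixed factor different from $1$. Hence $\av(\beta^\lambda_{ab})=O(\lambda^{-1/4})$, and Step 1 gives $|h-I|=O(t^{-1/4})$.

A second interpolation gives $\epsilon(t)=O(t^{-1/8})$. So $\epsilon(t)/t$ is integrable at infinity, and \eqref{decay} improves to $\D=O(t^{-3/2})$. We conclude by \eqref{reduction}.
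\end{proof}

\section{Proof of the main result}\label{sec7}

\begin{proof}[Proof of Theorem $\ref{main}$]
The constants $B_i$ are those of Proposition \ref{potential}, and the first estimate in \eqref{mainest} is Proposition \ref{rate}. By Proposition \ref{limit}, $t^{-1}\varphi_t^*\omega_t\to\hat\omega_1$ smoothly on compact sets. This gives the second estimate in \eqref{mainest}. It also gives 2., because $\varphi_t$ fixes the base point $(\ii,\dots,\ii,0,\dots,0)$ and $\hat\omega_1$ is an algebraic soliton by \cite[Corollary 5.4]{FV}.

\smallskip
The map $F\colon(M,t^{-1}\hat\omega_t)\to(\mathbb T^s,d)$ is a Riemannian submersion, and by (c) its fibers have diameter $O(t^{-1/3})$. So $F$ is surjective and distorts distances by $O(t^{-1/3})$. By \eqref{mainest}, the metrics $\frac{\omega_t}{1+t}$ and $\frac{\hat\omega_t}t$ are bi-Lipschitz equivalent with constant $1+O(t^{-3/4})$. The Gromov-Hausdorff distance between $(M,\frac{\omega_t}{1+t})$ and $(\mathbb T^s,d)$ is therefore $O(t^{-1/3})$, which proves 1.

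\smallskip
It remains to prove 3. We have $\hat\omega_{t_0+t}=(1+t/t_0)\,\varphi^*_{t_0/(t_0+t)}\hat\omega_{t_0}$, so $\hat\omega_{t_0}$ lifts to an expanding soliton. Conversely, suppose that $\omega_t=(1+ct)\phi_t^*\omega$. By Liouville's theorem $\phi_t$ permutes the leaves $\{z\}\times\C^s$ and induces an automorphism of $\HH^s$. Hence it preserves $\omega_\infty$, which is a multiple of the Bergman metric of $\HH^s$. Let $\mathcal P_t$ be the $\omega_t$-orthogonal projection of $T^{1,0}$ onto the tangent bundle of the leaves. By Proposition \ref{limit}, the following hold uniformly as $t\to\infty$:
\begin{itemize}
\item $t\,|\bar\partial\mathcal P_t|^2_{\omega_t}\to0$;
\item the Chern curvature of the metric induced by $\omega_t$ on the leaves is $o(1/t)$;
\item the nonzero eigenvalues of $t\omega_\infty$ with respect to $\omega_t$ tend to $\frac13$.
\end{itemize}
By self-similarity, $\mathcal P_0$ is holomorphic, the leaves are Chern-flat for $\omega$, and the nonzero eigenvalues of $\omega_\infty$ with respect to $\omega$ all equal $c/3$.

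The components of $\mathcal P_0\partial_{z_i}$ are holomorphic and $\Lambda$-periodic. By (b) they depend only on $y$, so they are constant, and by (a) they vanish. Thus $g_{z_i\bar w_j}=0$, and the $\HH^s$-part of $\omega$ is $\frac3c\omega_\infty$. Flatness of the leaves gives $\partial_{w_1}\partial_{\bar w_1}g_{w_i\bar w_i}=|\nabla_{w_1}\partial_{w_i}|^2$, where $\nabla$ is the Chern connection of the leaf. The left-hand side has zero average, so $\partial_{w_1}g_{w_i\bar w_j}=0$ for all $i,j$. Conjugating and using (b) and \eqref{average}, we get $g_{w_i\bar w_j}=\delta_{ij}B_iy_i$. Hence $\omega=\hat\omega_{1/c}$.
\end{proof}

\begin{prop}\label{sharp}
For every $\delta>\frac34$ there are an Inoue-Bombieri surface and a pluriclosed metric on it such that $t^\delta\sup_M|\omega_t-\hat\omega_t|_{\hat\omega_t}\to\infty$.
\end{prop}

\begin{proof}
Take $s=1$ and let $u$ generate $U$. Write $\sigma_2(u)=\sigma_1(u)^{-1/2}e^{\ii c\log\sigma_1(u)}$ with $|c|\le\pi/|\log\sigma_1(u)|$. Replacing $u$ by a large power, we may assume $\frac34+\frac{c^2}3<\delta$. Consider a metric which is left-invariant for the corresponding solvable group, with diagonal coefficients $A,B$ and off-diagonal coefficient $\chi\neq0$ in the coframe of \cite{FV}. It is pluriclosed. By \cite[Corollary 5.5]{FV}, along the flow $B$ is constant, $A\sim\frac34t$ and
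$$
(|\chi|^2)'=-\Big(\frac38+\frac{c^2}2\Big)\frac{B|\chi|^2}{AB-|\chi|^2}\,.
$$
Hence $|\chi|=t^{-1/4-c^2/3+o(1)}$. The off-diagonal part of $\omega_t-\hat\omega_t$ therefore has norm $t^{-3/4-c^2/3+o(1)}$, and the claim follows.
\end{proof}

\end{document}
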